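\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\Cop}[1]{\mathcal C_{#1}}
\newcommand{\trm}{\operatorname{tr}_m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Determinants of Shifted Matrix Semicircles by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

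\begin{document}

\begin{abstract}
We give a short proof of the formula
\[
   \log\Delta(S_a-z)=-\frac12+\inf_{b\in\FF}F_z(b)
\]
for the Fuglede--Kadison determinant of a self-adjoint matrix semicircle
with mean $a$, conjectured in a post of Speicher and proved by Kargin.
The constraint $b\in\FF$ says that the covariance of $S_a$ is dominated by
that of $b\otimes s$, where $s$ is a single semicircular variable.
Interpolating between the two elements reduces the upper bound on the
determinant to a one-variable inequality. The matching bound is read off
from the Dyson equation. A further elementary estimate shows that the
determinant vanishes only at atoms. The argument needs neither geodesic
convexity nor algebraicity of the Cauchy transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

Let $s_1,\dots,s_r$ be free standard semicircular variables in a von
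Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$.
Hermitian matrices $a,A_1,\dots,A_r\in M_m(\C)$ determine a matrix
semicircle and its covariance map,
\[
   S_a=a\otimes1+\sum_{j=1}^rA_j\otimes s_j,
   \qquad
   \eta(X)=\sum_{j=1}^rA_jXA_j .
\]
Write $\trm$ for the normalized trace, $\varphi=\trm\otimes\tau$, and
$\mu_{S_a}$ for the distribution of $S_a$ under $\varphi$. For
$\Ima w>0$ the Cauchy transform $G(w)=(\id\otimes\tau)[(w-S_a)^{-1}]$ is
invertible and satisfies the Dyson equation \cite{HRS}
\begin{equation}\label{eq:dyson}
   G(w)^{-1}+\eta(G(w))=wI-a .
\end{equation}
The Fuglede--Kadison determinant of $X\in M_m(\C)\otimes\mathcal M$ is
$\Delta(X)=\exp\int\log t\,d\mu_{|X|}(t)$. In particular,
\[
   \log\Delta(S_a-w)=\int_\R\log|t-w|\,d\mu_{S_a}(t),\qquad w\in\C .
\]

Mai and Speicher \cite{MS} expressed $\Delta(S_0)$ through the capacity of
$\eta$. A formula allowing a nonzero mean was conjectured in
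\cite{Speicher} and proved by Kargin \cite{Kargin}. To state it, give
$M_m(\C)$ the inner product $\ip XY=\trm(X^*Y)$, for which $\eta$ is
self-adjoint. For $b\succ0$ put $\Cop b(X)=bXb$, and define
\[
   \FF=\{b\succ0:\ \Cop b-\eta\succeq0\}.
\]
Inequalities between maps on $M_m(\C)$ always refer to their quadratic
forms. For $b\in\FF$ and $z\in\R$ let
\[
   F_z(b)=\trm\log b+\sup_{v=v^*}
   \Bigl\{\ip{a-zI}{v}-\frac12\ip{v}{(\Cop b+\eta)v}\Bigr\}
   \in(-\infty,+\infty].
\]
For $\eps>0$ there is exactly one $b_\eps\succ0$ for which
$b_\eps^{1/2}G(z+i\eps)b_\eps^{1/2}$ is unitary
(Lemma~\ref{lem:normalizer}). These matrices are the \emph{regularized
scales} at $z$. We prove the main theorem of \cite{Kargin}, with all three
of its assertions.

\begin{theorem}[Variational formula; {\cite[Theorem~1.1]{Kargin}}]
\label{thm:main}
Let $z\in\R$.
\begin{enumerate}
\item[(i)] In $[-\infty,\infty)$,
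\[
   \boxed{\ \inf_{b\in\FF}F_z(b)=\log\Delta(S_a-z)+\frac12 .\ }
\]
\item[(ii)] The regularized scales lie in $\FF$, and $F_z(b_\eps)$ tends
to this value as $\eps\downarrow0$.
\item[(iii)] The value is $-\infty$ if and only if $\mu_{S_a}(\{z\})>0$.
\end{enumerate}
\end{theorem}

We know of two earlier arguments. Kargin introduces a regularized
objective and shows that $b_\eps$ is a critical point of it. He obtains
global minimality from geodesic convexity, which rests on the
Perron--Frobenius theorem for positive maps, the three-lines theorem and
an operator Hessian computation. For (iii) he uses algebraicity of $G$,
Puiseux expansions and local $L^p$ bounds on the density. Finiteness away
from atoms can also be drawn from the algebraicity theorem of Shlyakhtenko
and Skoufranis \cite{SS}.

Yin \cite{Yin} first establishes a different, unconstrained variational
formula. He derives (i), with the infimum over the interior of $\FF$, from
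that formula, a change of variables, a comparison of the two functionals
and a separate upper bound. We have not seen Yin's manuscript and rely on
the account in \cite[Section~12]{Kargin}, so we cannot rule out some
overlap in technique.

The proof below needs no auxiliary variational problem and none of the
tools just listed. Beyond basic operator theory and calculus, it uses
\eqref{eq:dyson} and the identity $\Delta(XY)=\Delta(X)\Delta(Y)$ for
bounded, possibly singular, $X$ and $Y$
(\cite{FK}, \cite[Proposition~2.5]{HS}).

\medskip
\noindent\textbf{Mechanism of the proof.}
The map $\Cop b$ is itself a covariance map, namely that of $b\otimes s$
for a standard semicircular $s$. Thus $b\in\FF$ is an inequality between
two covariances, as in a Gaussian comparison theorem. We deform the first
covariance into the second. Along the way the derivative of the
logarithmic determinant has one term of each sign, and we move the mean so
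as to absorb the negative one. At the end only the scalar semicircle is
left, and $F_z(b)$ appears on completing a square. This bounds every
competitor at once, including those on the boundary of $\FF$. It then
suffices to evaluate $F_z$ at $b_\eps$.

\medskip
\noindent\textbf{Origin of the ideas.}
Sections~\ref{sec:action} and~\ref{sec:scales} are condensed versions of
known computations. The determinant identity \eqref{eq:closed} is
\cite[Theorem~3.1]{Kargin}; see \cite{CKMYZ} for its occurrence in
\cite{Yin} and for applications. The scales $b_\eps$ and the equations
\eqref{eq:balanced} come from \cite[Section~6]{Kargin}, and are related to
the balanced polar decomposition of \cite{AEK}.

The steps that replace the difficult parts of \cite{Kargin} are
Propositions~\ref{prop:upper} and~\ref{prop:atoms}, and both adapt familiar
methods. Interpolation of covariances goes back to Slepian \cite{Slepian}
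and is central to Guerra's bounds \cite{Guerra}. Collins and Yamagishi
\cite{CY} use Gaussian comparison for Lehner-type edge bounds.
Hamilton--Jacobi equations for logarithmic potentials appear in
\cite{DHK,GNT}, and our choice of drift is the usual verification argument
behind the Hopf--Lax formula \cite{Evans}. In the centered case, Mai and
Speicher \cite{MS} also reduce to the scalar semicircle, by operator
scaling. Proposition~\ref{prop:atoms} is modelled on Gurvits' result that
rank non-decreasing maps have positive capacity \cite{Gurvits}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:scalar} treats the scalar semicircle, and
Section~\ref{sec:action} differentiates the determinant.
Sections~\ref{sec:interpolation} and~\ref{sec:scales} prove the two
inequalities. Section~\ref{sec:real} combines them and deals with atoms.
Section~\ref{sec:questions} indicates what the method leaves open.

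\medskip
\noindent\textbf{Conventions.}
Replacing $a$ by $a-zI$, we assume from now on that $z=0$, and we write
$F=F_0$. We identify a matrix $X$ with $X\otimes1$ and put
$\|X\|_2^2=\varphi(X^*X)$. For $\eps>0$ we write
$G=G(i\eps)=-u-i\gamma$, where
\begin{equation}\label{eq:ugamma}
   u=(\id\otimes\tau)\bigl[S_a(S_a^2+\eps^2)^{-1}\bigr],
   \qquad
   \gamma=\eps\,(\id\otimes\tau)\bigl[(S_a^2+\eps^2)^{-1}\bigr].
\end{equation}
Both are Hermitian, $\|u\|\le1/\eps$ and $\gamma\succ0$. Since $\mu_{S_a}$
has compact support, monotone convergence gives
\begin{equation}\label{eq:monotone}
   \log\Delta(S_a-i\eps)=\tfrac12\varphi\bigl(\log(S_a^2+\eps^2)\bigr)
   \ \downarrow\ \log\Delta(S_a)
   \qquad(\eps\downarrow0).
\end{equation}

\medskip
\noindent\textbf{On the use of language models.}
This paper was written by a language model (Claude). Its proofs have not
been refereed or checked by computer.

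\section{The scalar model}
\label{sec:scalar}

Let $s$ be a standard semicircular variable, and set
$c_\eps=\log\Delta(s-i\eps)$. By \eqref{eq:monotone} and a classical
integral,
\begin{equation}\label{eq:half}
   \lim_{\eps\downarrow0}c_\eps
   =\frac1{2\pi}\int_{-2}^2\log|t|\,\sqrt{4-t^2}\,dt=-\frac12 .
\end{equation}

\begin{lemma}[Quadratic bound for the semicircle potential]
\label{lem:scalar}
For every Hermitian $h\in M_m(\C)$ and every $\eps>0$,
\[
   \log\Delta(h\otimes1+I\otimes s-i\eps)\le c_\eps+\tfrac14\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
Both sides are averages over the eigenvalues of $h$, so we may take $m=1$
and $h=x\in\R$. The Dyson equation of $x+s$ is $G^{-1}+G=i\eps-x$. Its
real and imaginary parts are
\[
   (|G|^{-2}+1)\,u=x,\qquad(|G|^{-2}-1)\,\gamma=\eps .
\]
The second equation gives $|G|<1$, and then the first gives
$|u|\le|x|/2$. By \eqref{eq:ugamma} and \eqref{eq:monotone}, $u$ is the
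derivative of $x\mapsto\log\Delta(x+s-i\eps)$. Integrate from $0$ to $x$.
\end{proof}

\section{The Dyson action and its first variation}
\label{sec:action}

One observation gives both the value of the determinant and its
derivative: $G$ is a critical point of an explicit function.

\begin{lemma}[Value and derivative of the determinant]
\label{lem:action}
For $\eps>0$, the quantity $V=\log\Delta(S_a-i\eps)$ satisfies
\begin{equation}\label{eq:closed}
   V=-\frac1m\log|\det G|+\ip au+\eps\trm\gamma
     -\frac12\ip u{\eta(u)}+\frac12\ip\gamma{\eta(\gamma)}-1 .
\end{equation}
If $\eps$ is fixed and $a,A_1,\dots,A_r$ are $C^1$ functions of a real
parameter, then
\begin{equation}\label{eq:variation}
   \dot V=\ip{\dot a}u-\frac12\ip u{\dot\eta(u)}
          +\frac12\ip\gamma{\dot\eta(\gamma)} .
\end{equation}
\end{lemma}

\begin{proof}
For invertible $M\in M_m(\C)$ let
\[
   \mathcal A(M)=-\frac1m\log|\det M|
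   +\Rea\trm\Bigl((i\eps I-a)M-\frac12M\eta(M)\Bigr)-1 .
\]
The right side of \eqref{eq:closed} is $\mathcal A(G)$. The derivative of
$\mathcal A$ at $M$ in a direction $K$ is
\[
   \Rea\trm\bigl((-M^{-1}+i\eps I-a-\eta(M))K\bigr),
\]
which vanishes at $M=G$ by \eqref{eq:dyson}. The resolvent, and hence $G$,
is a smooth function of $(\eps,a,A_1,\dots,A_r)$. So when we differentiate
$\mathcal A(G)$ in any of these parameters, we may hold $G$ fixed.

In particular $\partial_\eps[\mathcal A(G)]=\trm\gamma$, which equals
$\partial_\eps V$ by \eqref{eq:ugamma} and \eqref{eq:monotone}. As
$\eps\to\infty$ we have $i\eps G\to I$, so both $\mathcal A(G)$ and $V$ are
$\log\eps+o(1)$. They therefore coincide, which is \eqref{eq:closed}.
Differentiating \eqref{eq:closed} with $G$ held fixed gives
\eqref{eq:variation}.
\end{proof}

\section{Interpolation of the covariance}
\label{sec:interpolation}

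We first move a given competitor $b\in\FF$ to the identity. The matrix
semicircle $\widehat S=b^{-1/2}S_ab^{-1/2}$ has mean and covariance map
\[
   \widehat a=b^{-1/2}ab^{-1/2},\qquad
   \widehat\eta=\Cop{b^{-1/2}}\,\eta\,\Cop{b^{-1/2}},
\]
and $\Cop{b^{-1/2}}(\Cop b\pm\eta)\Cop{b^{-1/2}}=\id\pm\widehat\eta$.
Hence $\widehat\eta\preceq\id$. Substituting $b^{-1/2}vb^{-1/2}$ for $v$
in the definition of $F$ gives
\begin{equation}\label{eq:scaled}
   F(b)=\trm\log b+\sup_{v=v^*}
   \Bigl\{\ip{\widehat a}v-\frac12\ip v{v+\widehat\eta(v)}\Bigr\}.
\end{equation}

\begin{proposition}[Every competitor bounds the determinant]
\label{prop:upper}
For every $b\in\FF$,
\[
   \log\Delta(S_a)+\tfrac12\le F(b).
\]
\end{proposition}

\begin{proof}
Multiplicativity gives $\log\Delta(S_a)=\trm\log b+\log\Delta(\widehat S)$.
In view of \eqref{eq:scaled}, we may replace $S_a$ by $\widehat S$ and
assume that $b=I$. Then
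\[
   D:=\id-\eta\succeq0 .
\]
Fix $\eps>0$. Enlarging $\mathcal M$, take a standard semicircular $s$ free
from $s_1,\dots,s_r$. For $0\le t\le1$ and Hermitian $h$, the matrix
semicircle
\[
   X(t,h)=h\otimes1+\sqrt{1-t}\,\sum_jA_j\otimes s_j+\sqrt t\;I\otimes s
\]
has mean $h$ and covariance map $\eta+tD$. Let $u(t,h)$ and $\gamma(t,h)$
be its matrices \eqref{eq:ugamma}. The function $u(t,h)$ is continuous and
bounded, and $D$ preserves Hermitian matrices. By Peano's theorem the
equation
\[
   \dot h_t=D\,u(t,h_t),\qquad h_0=a,
\]
has a Hermitian $C^1$ solution on all of $[0,1]$.

The function $V_t=\log\Delta(X(t,h_t)-i\eps)$ is continuous on $[0,1]$.
For $0<t<1$, formula \eqref{eq:variation} gives, with $u$ and $\gamma$
evaluated at $(t,h_t)$,
\[
   \dot V_t=\ip{Du}u-\frac12\ip u{Du}+\frac12\ip\gamma{D\gamma}
   \ \ge\ \frac12\ip u{Du}.
\]
For any fixed Hermitian $v$ we have $\ip{u-v}{D(u-v)}\ge0$, and therefore
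\[
   \dot V_t\ \ge\ \ip{Du}v-\frac12\ip v{Dv}
   =\ip{\dot h_t}v-\frac12\ip v{Dv}.
\]
Integrating over $[0,1]$,
\[
   V_0\le V_1-\ip{h_1-a}v+\frac12\ip v{v-\eta(v)} .
\]
Now choose $v=h_1/2$. Then $\ip{h_1}v=2\|v\|_2^2$, and
$V_1\le c_\eps+\|v\|_2^2$ by Lemma~\ref{lem:scalar}. Thus
\[
   \log\Delta(S_a-i\eps)=V_0
   \le c_\eps+\ip av-\frac12\ip v{v+\eta(v)}
   \le c_\eps+F(I).
\]
Let $\eps\downarrow0$ and use \eqref{eq:monotone} and \eqref{eq:half}.
\end{proof}

\section{The regularized scales}
\label{sec:scales}

Fix $\eps>0$ throughout this section.

\begin{lemma}[Unitary normalizer]
\label{lem:normalizer}
There is a unique $b\succ0$ such that $b^{1/2}Gb^{1/2}$ is unitary.
Equivalently, there is a unique $b\succ0$ with $bG^*b=G^{-1}$.
\end{lemma}

\begin{proof}
Both conditions say that $G^*bG=b^{-1}$. Put
$T=\gamma^{-1/2}u\gamma^{-1/2}$, so that
$G=-\gamma^{1/2}(T+i)\gamma^{1/2}$. For
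$b=\gamma^{-1/2}(I+T^2)^{-1/2}\gamma^{-1/2}$ we get
\[
   bG^*b=-\gamma^{-1/2}(T-i)(I+T^2)^{-1}\gamma^{-1/2}=G^{-1}.
\]
Any solution satisfies $b\gamma b=\Ima G^{-1}$. This determines the square
of the positive matrix $\gamma^{1/2}b\gamma^{1/2}$, and hence $b$.
\end{proof}

\begin{proposition}[Value at the regularized scale]
\label{prop:lower}
The scale $b_\eps$ belongs to $\FF$, and
\[
   F(b_\eps)=\log\Delta(S_a-i\eps)+\frac12-\frac\eps2\trm\gamma .
\]
\end{proposition}

\begin{proof}
Write $b=b_\eps$. Insert $G^{-1}=bG^*b=-bub+ib\gamma b$ into
\eqref{eq:dyson} and separate real and imaginary parts:
\begin{equation}\label{eq:balanced}
   (\Cop b+\eta)u=a,\qquad(\Cop b-\eta)\gamma=\eps I .
\end{equation}

\emph{Feasibility.}
We use the classical Collatz--Wielandt bound. The map
$\Phi(Y)=b^{-1}\eta(Y)b^{-1}$ preserves the order of Hermitian matrices,
and $\Phi(\gamma)\preceq\gamma$ by \eqref{eq:balanced}. It is self-adjoint
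for the inner product $\ip X{\Cop bY}$, so each of its eigenvalues
$\lambda$ is real. Since $\Phi(Y^*)=\Phi(Y)^*$, we can choose an
eigenvector $Y\neq0$ for $\lambda$ that is Hermitian. Let $c>0$ be the
least number with $-c\gamma\preceq Y\preceq c\gamma$. Applying $\Phi$ gives
$-c\gamma\preceq\lambda Y\preceq c\gamma$, so $|\lambda|\le1$. Thus the
spectrum of $\Phi=\Cop b^{-1}\eta$ lies in $[-1,1]$, which means that
$\Cop b\pm\eta\succeq0$. In particular $b\in\FF$.

\emph{Value.}
The quadratic function in the definition of $F(b)$ is concave, because
$\Cop b+\eta\succeq0$. By \eqref{eq:balanced} it is stationary at $v=u$, so
\[
   F(b)=\trm\log b+\tfrac12\ip au .
\]
Unitarity of $b^{1/2}Gb^{1/2}$ gives
\[
   -\frac1m\log|\det G|=\trm\log b,\qquad
   \ip u{\Cop bu}+\ip\gamma{\Cop b\gamma}=\trm(G^*bGb)=1 .
\]
Substitute these identities into \eqref{eq:closed}, together with
$\eta(u)=a-\Cop bu$ and $\eta(\gamma)=\Cop b\gamma-\eps I$. The result is
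\[
   \log\Delta(S_a-i\eps)
   =\trm\log b+\frac12\ip au+\frac\eps2\trm\gamma-\frac12 .\qedhere
\]
\end{proof}

\section{The real-axis identity and atoms}
\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
By Propositions~\ref{prop:upper} and~\ref{prop:lower}, for every $\eps>0$,
\[
   \log\Delta(S_a)+\frac12
   \ \le\ \inf_{b\in\FF}F(b)
   \ \le\ F(b_\eps)
   \ \le\ \log\Delta(S_a-i\eps)+\frac12 .
\]
By \eqref{eq:monotone}, the last term decreases to the first as
$\eps\downarrow0$, also when the limit is $-\infty$.
\end{proof}

For (iii) we bound $F$ from below directly. Define
\[
   \kappa=\min\bigl\{\|pS_aq\|_2:\ \rank p+\rank q=m+1\bigr\},
\]
where $p$ and $q$ are orthogonal projections in $M_m(\C)$. The minimum
exists because these pairs form a compact set.

\begin{proposition}[Lower bound away from atoms]
\label{prop:atoms}
If $\mu_{S_a}(\{0\})=0$, then $\kappa>0$, and every $b\in\FF$ satisfies
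\[
   F(b)\ge\log\kappa+\tfrac14-\tfrac12\log2 .
\]
\end{proposition}

\begin{proof}
The trace $\varphi$ is faithful, so $S_a$ is injective. For a projection
$q$, the partial isometry $W$ in the polar decomposition of $S_aq$
therefore satisfies $W^*W=q$. If $pS_aq=0$, then $WW^*\preceq1-p$. Taking
traces gives $\rank q\le m-\rank p$. Hence $\kappa>0$.

Let $b\in\FF$ have eigenvalues $\beta_1\le\dots\le\beta_m$, and let $p_k$
project onto the first $k$ vectors of a corresponding orthonormal
eigenbasis. Then $\|p_kb^{1/2}\|=\beta_k^{1/2}$. With
$\widehat S,\widehat a,\widehat\eta$ as in
Section~\ref{sec:interpolation}, we obtain for $1\le k\le m$
\[
   \kappa\le\bigl\|p_kb^{1/2}\,\widehat S\,b^{1/2}p_{m+1-k}\bigr\|_2
   \le(\beta_k\beta_{m+1-k})^{1/2}\,\|\widehat S\|_2 .
\]
Put $y=\|\widehat a\|_2^2$. Since $\widehat\eta\preceq\id$, we have
$\|\widehat S\|_2^2=y+\ip I{\widehat\eta(I)}\le y+1$. Take logarithms,
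average over $k$, and bound $\log(1+y)$ by its tangent at $y=1$:
\[
   \log\kappa\le\trm\log b+\tfrac12\log(1+y)
   \le\trm\log b+\tfrac14y-\tfrac14+\tfrac12\log2 .
\]
Finally, the choice $v=\widehat a/2$ in \eqref{eq:scaled}, together with
$\widehat\eta\preceq\id$, shows that $F(b)\ge\trm\log b+\frac14y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
If $0$ is an atom, then $\int\log|t|\,d\mu_{S_a}(t)=-\infty$, since the
integrand is bounded above on the support. If $0$ is not an atom, then
$\inf_\FF F>-\infty$ by Proposition~\ref{prop:atoms}.
\end{proof}

\begin{remark}[An explicit bound]
Combining Proposition~\ref{prop:atoms} with part (i) gives
$\Delta(S_a)\ge2^{-1/2}e^{-1/4}\kappa$ whenever $0$ is not an atom.
Equality holds for $m=1$ and $S_a=1+s$, where $\kappa=\sqrt2$ and
$\Delta(S_a)=e^{-1/4}$.
\end{remark}

\section{Further questions}
\label{sec:questions}

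The geodesic convexity of $F_z$ and the local regularity of the density,
both proved in \cite{Kargin}, are of independent interest. Our argument
bypasses them and does not reprove them. We also do not revisit the
separate results of that paper on attainment, capacity and Brown measures.

Attainment of the infimum is left open in \cite{Kargin} at points where
$\Ima G(z+i0)$ is singular and nonzero. The proof of
Proposition~\ref{prop:upper} discards explicit nonnegative quantities,
among them
\[
   \frac12\int_0^1
   \bigl(\ip\gamma{D\gamma}+\ip{u-v}{D(u-v)}\bigr)\,dt .
\]
For a minimizer $b$, these must tend to zero with $\eps$.

\begin{question}
Can the discarded terms be used to decide at which points $z$ the infimum
in Theorem~\ref{thm:main} is attained?
\end{question}

\end{document}
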